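\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\tr}{tr}

\title[Cubic forms and divisorial contractions]{On cubic forms and divisorial contractions of threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

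\begin{abstract}
We give a short proof of the theorem of Cascini and Tasin on how a divisorial contraction changes $c_1^3$ and the cubic form of a terminal threefold.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the effect of a divisorial contraction on two invariants of a projective threefold: the number $K^3$, and the cubic form defined by the cup product.

The subject goes back to a problem of Hirzebruch on the topological invariance of Chern numbers. Kotschick, who solved it \cite{Kot08,Kot12}, found diffeomorphic projective threefolds with different values of $c_1^3$, and raised the following:

\begin{question}\cite[Problem 1]{Kot08}
Is $K_X^3$ bounded as $X$ ranges over the smooth projective threefolds diffeomorphic to a given $6$-manifold?
\end{question}

Cascini and Tasin \cite{CT18} proposed to follow $K^3$ along a Minimal Model Program (MMP), and they studied the divisorial contractions. Flips were later studied by Cascini and Chen \cite{CC23}.

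Let $Y$ be a terminal $\Q$-factorial projective threefold. We write $F_Y$ for its cubic form, $\Delta_{F_Y}$ for the discriminant, and $S_Y$ for the invariant of $F_Y$ introduced in \cite{CT18} (cf. Definition \ref{d_S}). We also set
$$
\sigma(Y)=\sum_{y\in\Sing Y}(r_y-1),
$$
where $r_y$ is the Cartier index of $K_Y$ at $y$. Our purpose is to give a simple proof of the main result of \cite{CT18}, in the following form.

\begin{theorem}[cf. {\cite[Theorem 1.3]{CT18}}]\label{t_main}
Let $Y$ be a terminal $\Q$-factorial projective threefold and let $f\colon Y\to X$ be a divisorial contraction with exceptional divisor $E$. Suppose either that $f(E)$ is a point, or that $f(E)$ is a smooth curve in the smooth locus of $X$ and $\Delta_{F_Y}\ne0$.
\begin{enumerate}
\item If $f(E)$ is a point, then
$$0<K_Y^3-K_X^3<2(\sigma(Y)+3)^2.$$
If, in addition, $f$ is a step of an MMP which starts from a smooth projective threefold $X_0$, then
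$$K_Y^3-K_X^3<2(b_2(X_0)+1)^2\le 2^{10}b_2(X_0)^2.$$
\item If $f(E)$ is a curve, then $S_Y$ is finite and
$$|K_Y^3-K_X^3|\le 2S_Y+6(\beta+1)$$
both for $\beta=b_3(Y)$ and for $\beta=\dim IH^3(Y,\Q)$.
\item Up to an integral change of basis, $F_X$ belongs to a finite set which depends only on $F_Y$. If $f(E)$ is a point, there are at most $b_2(Y)$ possibilities.
\end{enumerate}
\end{theorem}

One difference in the statement must be pointed out. In \cite[Theorem 1.3]{CT18} the bound in (1) is printed as $2^{10}b_2(Y)^2$. Read literally, this is false for singular $Y$ (see Example \ref{e_weighted}). The proof there refers to \cite[Proposition 4.4]{CT18}, in which, as earlier in the introduction of that paper, the Betti number is that of the smooth threefold $X_0$. This is the assertion which we prove, with a smaller constant.

\medskip

Most of \cite{CT18} is devoted to showing that an integral cubic form with non-zero discriminant has finitely many reduced forms. The proof constructs, by induction on the coordinates, a normal form along each curve where the Hessian has rank at most two. It then treats binary and ternary cubics by invariant theory and Siegel's theorem, and recovers the remaining variables from Jordan's finiteness theorem. We know of no other proof.

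We keep two ideas of Cascini and Tasin: to look at the locus of rank two, and to use Siegel's theorem. The normal forms are replaced by one lemma of linear algebra (Lemma \ref{l_rank2}). Moreover, we count the decompositions of the lattice which give rise to reduced forms, rather than the forms themselves. These decompositions are the integral points of a single affine variety, and Siegel's theorem applies directly to its components. Neither Jordan's theorem nor invariant theory is needed.

For contractions to a point, both \cite{CT18} and \cite[Lemma 3.6]{CC23} use the tables in Kawakita's classification \cite{Kaw05}. We use only the starting point of his method \cite{Kaw01,Kaw05}, which is to compare the Riemann--Roch formula with vanishing. The function $m\mapsto\chi(\OO_Y(mE))-\chi(\OO_Y)$ satisfies a linear recurrence of order $\sigma(Y)+4$, so it has few consecutive zeros, and this bounds the discrepancy.

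The results which we quote are all collected in Section \ref{s_prelim}. No result of \cite{CT18} is assumed.

\section{Preliminary Results}\label{s_prelim}

\subsection{Notations}
All varieties are complex, and our terminology is that of \cite{KM98}. A \emph{divisorial contraction} $f\colon Y\to X$ of a terminal $\Q$-factorial projective threefold is the contraction of a $K_Y$-negative extremal ray whose exceptional locus is a prime divisor $E$. Thus $X$ is terminal and $\Q$-factorial, $-E$ is $f$-ample, and
$$K_Y=f^*K_X+dE$$
for a rational number $d>0$, the \emph{discrepancy}. For a Weil divisor $D$ on $Y$ we write $\chi(D)=\chi(\OO_Y(D))$. The relative Kawamata--Viehweg theorem \cite[Theorem 1-2-5, Remark 1-2-6]{KMM87} gives
\begin{equation}\label{e_KV}
\chi(D)=\chi(X,f_*\OO_Y(D))\qquad\text{if $D-K_Y$ is $f$-nef.}
\end{equation}

\subsection{Terminal singularities}
Let $Y$ be a terminal $\Q$-factorial projective threefold. Near a point $y$, every Weil divisor on $Y$ is linearly equivalent to a multiple of $K_Y$ \cite[Corollary 5.2]{Kawamata88}. The \emph{basket} of $y$ is a finite list of pairs $(r,b)$ of coprime integers with $r$ dividing $r_y$ \cite{Reid87}.

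\begin{theorem}[Reid]\label{t_RR}
Let $D$ be a Weil divisor on $Y$.

Then
$$\chi(D)-\chi(\OO_Y)=\frac{D(D-K_Y)(2D-K_Y)+D\cdot c_2(Y)}{12}+\sum_{y\in\Sing Y}c_y(D).$$
Here, if $D\sim iK_Y$ near $y$, then $c_y(D)$ is the sum over the basket of $y$ of
$$-\bar\imath\,\frac{r^2-1}{12r}+\sum_{0<j<\bar\imath}\theta(j),\qquad\text{where}\quad \theta(j)=\frac{\overline{jb}\,(r-\overline{jb})}{2r}$$
and the bar denotes the least non-negative residue modulo $r$.
\end{theorem}
\begin{proof}
See \cite[Theorem 10.2]{Reid87}.
\end{proof}

We need just two consequences of the last formula. First, the function $m\mapsto c_y(mD)$ has period $r_y$. Secondly, since $\theta(j)=\theta(r-j)$ and $\sum_{0<j<r}\theta(j)=(r^2-1)/12$, each pair $(r,b)$ contributes $-\theta(i)$ to $c_y(D)+c_y(-D)$. Hence
\begin{equation}\label{e_even}
c_y(D)+c_y(-D)\le0.
\end{equation}

The next lemma is the usual count of Shokurov's difficulty (cf. \cite[Lemma 3.1]{CZ14}).

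\begin{lemma}\label{l_sigma}
Suppose that $Y$ is obtained from a smooth projective threefold $X_0$ by steps of an MMP.

Then $\sigma(Y)\le\rho(X_0)-\rho(Y)$.
\end{lemma}
\begin{proof}
A terminal threefold point of index $r$ is the centre of divisors of discrepancies $1/r,\dots,(r-1)/r$ (see \cite[Corollary 4.8]{Sho94}, recalled in \cite[\S2]{Pro25}). So at least $\sigma(Y)$ exceptional divisors over $Y$ have discrepancy less than $1$. Discrepancies do not decrease along an MMP \cite[Lemma 3.38]{KM98}, and exceptional divisors over $X_0$ have discrepancy at least $1$. Hence our divisors are among the $\rho(X_0)-\rho(Y)$ divisors on $X_0$ which are contracted by $X_0\dashrightarrow Y$.
\end{proof}

\subsection{Cubic forms}
Let $F$ be a cubic form on a complex vector space $V$, and let $\phi$ be the symmetric trilinear form with $F(v)=\phi(v,v,v)$. As in \cite{BFP23}, it is convenient to use a multiplicative notation. For $u,v\in V$ we put
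$$uv=\phi(u,v,\cdot)\in V^*.$$
For subspaces $U,U'\subseteq V$, the span of all the products $uu'$ with $u\in U$, $u'\in U'$ is denoted by $UU'$. Thus $\dim uV$ is the rank of the Hessian of $F$ at $u$, and $3v^2$ is the differential of $F$ at $v$. In particular,
$$\Delta_F\ne0\quad\Longleftrightarrow\quad v^2\ne0\ \text{ for all }v\ne0.$$
In this case we say that $F$ is \emph{non-singular}. The map $v\mapsto v^2$ is then finite, so $F$ is also \emph{non-degenerate}, i.e. its Hessian determinant is not identically zero. We write $\PP(V)$ for the space of lines in $V$.

Our only arithmetic tool is the following:

\begin{theorem}[Siegel]\label{t_siegel}
Let $Z\subseteq\C^k$ be an irreducible closed algebraic curve which contains infinitely many points of $\Z^k$.

Then the normalisation of $Z$ is $\C$ or $\C^*$. In particular, any morphism from $Z$ to a smooth plane cubic, or to $\PP^1$ minus three points, is constant.
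\end{theorem}
\begin{proof}
The curve is defined over $\Q$, since its rational points are dense. See \cite[Chapter 7]{Serre}.
\end{proof}

\subsection{Reduced triples and splittings}\label{s_triples}
Let $F$ be an integral cubic form on $L=\Z^{n+1}$. In the language of \cite{CT18}, $(a,B,G)$ is a \emph{reduced triple} of $F$ if, for some $T\in\SL(n+1,\Z)$,
\begin{equation}\label{e_reduced}
F(Tx)=ax_0^3+x_0^2B(x_1,\dots,x_n)+G(x_1,\dots,x_n),
\end{equation}
with $B$ linear and $G$ non-degenerate. Triples which differ by the action of $\SL(n,\Z)$ on $x_1,\dots,x_n$ are \emph{equivalent}.

\begin{definition}
A \emph{splitting} of $F$ is a decomposition $L=\Z e\oplus M$, with $e\neq0$, such that $\phi(e,M,M)=0$.
\end{definition}

The shape of \eqref{e_reduced} says exactly that the first column $e$ of $T$ and the span $M$ of the other columns form a splitting. A splitting determines $e$ up to sign, so it accounts for at most two equivalence classes of triples.

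Conversely, if $F$ is non-singular, then every splitting gives a reduced triple with $a=\pm F(e)$ and with $G=F|_M$ non-singular. Indeed, for $0\ne v\in M\otimes\C$, the non-zero linear form $v^2$ vanishes at $e$, so it cannot vanish on $M$.

\subsection{Topology of threefolds}\label{s_topology}
For a projective threefold $Y$, let $\bar H^2(Y,\Z)$ be $H^2(Y,\Z)$ modulo torsion. The \emph{cubic form} of $Y$ is the form $F_Y(\gamma)=\gamma^3$ on this lattice.

\begin{definition}\label{d_S}
The invariant $S_Y$ is the supremum of $|a|$ over all the reduced triples $(a,B,G)$ of $F_Y$. It is $0$ if there is no such triple.
\end{definition}

We recall the standard description of $H^2$ under a divisorial contraction $f\colon Y\to X$. The argument for a point is the one used in \cite[\S4.2]{CT18}.

\begin{lemma}\label{l_H2}
Suppose that $f$ contracts $E$ to a point $x$.

Then $f^*\colon H^2(X,\Z)\to H^2(Y,\Z)$ is injective, with cokernel $\Z$.
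\end{lemma}
\begin{proof}
Choose a contractible neighbourhood $\Omega$ of $x$ such that $f^{-1}(\Omega)$ retracts onto $E$. A resolution of a three-dimensional log terminal analytic space induces an isomorphism on $\pi_1$ \cite[Theorem 7.8]{Kol93}. Applying this to $\Omega$ and $f^{-1}(\Omega)$, we get $\pi_1(E)=1$. Thus $H^1(E,\Z)=0$ and $H^2(E,\Z)$ is torsion-free. Since $X$ is homeomorphic to $Y/E$, the sequence
$$0\to H^2(X,\Z)\to H^2(Y,\Z)\to H^2(E,\Z)$$
is exact, so $f^*$ is injective with torsion-free cokernel.

By \cite[Proposition 12.1.6]{KM92}, resolving a $\Q$-factorial projective variety with rational singularities increases $b_2$ by the number of exceptional divisors. A resolution of $Y$ is also one of $X$, so $b_2(Y)=b_2(X)+1$.
\end{proof}

Suppose now that $f(E)$ is a smooth curve $\Gamma$ of genus $g$ in the smooth locus of $X$. Then $f$ is the blow-up of $\Gamma$. Indeed, this holds over the general point of $\Gamma$, as $Y$ has isolated singularities, and hence everywhere, as $-E$ is relatively ample on both varieties (cf. \cite[Proposition 1.2]{Tzi03}). The usual formulae for a blow-up (e.g. see \cite[Proposition 14]{OV95}) give $d=1$ and
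\begin{gather}
\bar H^2(Y,\Z)=\Z[E]\oplus f^*\bar H^2(X,\Z),\qquad E\cdot f^*\gamma\cdot f^*\gamma'=0,\label{e_blowup1}\\
E^2\cdot f^*K_X=-K_X\cdot\Gamma,\qquad E^3=K_X\cdot\Gamma+2-2g,\label{e_blowup2}
\end{gather}
where $f^*$ is injective and $\gamma,\gamma'\in\bar H^2(X,\Z)$ are arbitrary.

\section{Splittings of cubic forms}

In this section we prove the following result, which contains \cite[Theorem 3.1]{CT18}.

\begin{theorem}\label{t_finite}
Let $F$ be an integral cubic form with $\Delta_F\ne0$.

Then $F$ has finitely many splittings. In particular, it has finitely many reduced triples $(a,B,G)$ up to equivalence, and each of them has $\Delta_G\ne0$.
\end{theorem}

We first show that a curve along which the Hessian has rank at most two spans a line or a plane, on which $F$ remains non-singular. A line contains three zeros of $F$, and in a plane the curve has genus one. In both cases Siegel's theorem will apply.

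\subsection{Points of low rank}
We begin with the points of rank one, which will serve for contractions to a point. Here $F$ may be singular.

\begin{lemma}\label{l_rank1}
Let $F$ be a cubic form on $V$.

Then there are at most $\dim V$ hyperplanes $H\subseteq V$ such that $eH=0$ for some $e\in V$ with $e^2\ne0$.
\end{lemma}
\begin{proof}
Let $H_1,\dots,H_k$ be distinct such hyperplanes, with vectors $e_1,\dots,e_k$. For $i\ne j$, the linear form $e_ie_j$ vanishes on $H_i+H_j=V$. Multiplying a relation $\sum c_ie_i=0$ by $e_j$ therefore gives $c_je_j^2=0$. So the $e_i$ are linearly independent.
\end{proof}

\begin{lemma}\label{l_rank2}
Let $F$ be a non-singular cubic form on $V$. Let $C\subseteq\PP(V)$ be an irreducible closed subvariety of positive dimension such that $\dim uV\le2$ for all $[u]\in C$, and let $\PP(U)$ be its linear span.

Then $\dim U\le3$ and $F|_U$ is non-singular.
\end{lemma}
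\begin{proof}
Fix $[e]\in C$. Since $e^2\ne0$, there is another point $[e']\in C$ with $ee'\ne0$. The forms $e^2$ and $e'^2$ are not both multiples of $ee'$. Otherwise $(se+te')^2=0$ would be a single quadratic equation in $(s,t)$, and would have a non-zero solution. Thus the open condition that $ue$ and $ue'$ are linearly independent holds at $u=e$ or at $u=e'$. Since $\dim uV\le 2$, we deduce that
$$uV=\langle ue,ue'\rangle\qquad\text{for general }[u]\in C.$$
These vectors $u$ span $U$, and so
$$W:=UV=Ue+Ue'\subseteq eV+e'V.$$
As $0\ne ee'\in eV\cap e'V$, it follows that $\dim W\le3$.

The annihilator of $W$ is $N=\{v\in V\mid Uv=0\}$. A vector of $U\cap N$ has square zero, so $U\cap N=0$. Therefore
$$2\le\dim U\le\dim V/N=\dim W\le3.$$

We claim that $\dim U=\dim W$. If not, then $\dim U=2$, $C=\PP(U)$, and the surjection $\Sym^2U\to W$ is an isomorphism. Since $\dim W>\dim U$, some non-zero $w\in W$ vanishes on $U$. Binary quadratic forms factor, so $w=uu'$ with $u,u'\in U$. The vanishing of $w$ on $U$ says that every form in $uU$ vanishes at $u'$. But $\dim uU=2$, so $uU=uV$. Hence $\phi(u,V,u')=0$, that is $w=0$, a contradiction.

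By the claim, $V=U\oplus N$. For $0\ne u\in U$, the non-zero form $u^2$ vanishes on $N$, so it does not vanish on $U$.
\end{proof}

\begin{remark}
Since $UN=0$, the proof shows that $F$ is the direct sum of $F|_U$ and $F|_N$. Decompositions of this kind are obtained in coordinates in \cite[Corollaries 3.9 and 3.10]{CT18}. See also \cite{BFP23}, where the locus of rank at most two is shown to have dimension at most one, and \cite[Theorem A]{Bri26}, where a direct sum decomposition is deduced for $4\le\dim V\le6$.
\end{remark}

\subsection{The variety of splittings}

\begin{proof}[Proof of Theorem \ref{t_finite}]
By \S\ref{s_triples}, only the first assertion needs a proof. Let $V=L\otimes\C$ and let $\Sigma\subseteq\End(V)$ be the closed subset defined by
$$p^2=p,\qquad\tr p=1,\qquad\phi(pu,v-pv,w-pw)=0\quad\text{for all }u,v,w\in V.$$
Its points are the projections onto a line $\C e$ with $\phi(e,\ker p,\ker p)=0$. The splittings of $F$ correspond to the points of $\Sigma\cap\End(L)$.

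Let $\pi\colon\Sigma\to\PP(V)$ send a projection to its image. If $\pi(p)=[e]$, then the quadratic form $v\mapsto\phi(e,v,v)$ is non-zero and vanishes on the hyperplane $\ker p$. So it is a product of two linear forms, one of which defines $\ker p$. Hence $\dim eV\le2$, and $\pi$ has finite fibres.

Suppose that $F$ has infinitely many splittings. Then some irreducible component $Z$ of $\Sigma$ has infinitely many integral points. The closure $C$ of $\pi(Z)$ has dimension $\dim Z>0$. By Lemma \ref{l_rank2}, it spans a line or a plane $\PP(U)$, and $F|_U$ is non-singular.

\medskip

Assume first that $\dim U=2$. Then $Z$ is a curve, and $p\mapsto U\cap\ker p=(1-p)U$ defines a morphism $h\colon Z\to\PP(U)$. Let $\pi(p)=[e]$ and $h(p)=[v]$. The linear form $v^2|_U$ is non-zero and vanishes at $e$, so its kernel is $\C e$. This shows that $h(p)$ determines $\pi(p)$, so $h$ is not constant. It also shows that $F(v)=v^2(v)\ne0$, so $h$ omits the three distinct zeros of $F|_U$. This contradicts Theorem \ref{t_siegel}.

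\medskip

Assume now that $\dim U=3$. Recall that every smooth plane cubic is projectively equivalent to a member of the Hesse pencil, spanned by $x^3+y^3+z^3$ and $xyz$, and that the singular members of this pencil are triangles \cite[\S2]{AD09}. So we may write $F|_U=x^3+y^3+z^3+6\lambda xyz$. The Hessian of $F|_U$ has rank at most two along $C$, so $C$ lies on the Hessian curve
$$(1+2\lambda^3)xyz-\lambda^2(x^3+y^3+z^3)=0,$$
which is again a member of the pencil. As $C$ is not a line, it is a smooth cubic. Thus $Z$ is a curve, and $\pi\colon Z\to C$ contradicts Theorem \ref{t_siegel}.
\end{proof}

\begin{remark}
Some Diophantine input is unavoidable. If $L=\Z^2$ and $\phi$ is integral, then each solution $v\in L$ of $F(v)=1$ gives a splitting $L=\ker(v^2|_L)\oplus\Z v$. So Theorem \ref{t_finite} implies Thue's theorem for this equation.
\end{remark}

\section{Proof of the main result}

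\subsection{Divisorial contractions to a point}
The first inequality below is a weak form of Kawakita's numerical relations \cite{Kaw01,Kaw05}. We derive it directly.

\begin{proposition}\label{p_point}
Let $f\colon Y\to X$ be a divisorial contraction which contracts $E$ to a point $x$, with discrepancy $d$.

Then
$$dE^3\le2\qquad\text{and}\qquad d<\sigma(Y)+3.$$
\end{proposition}
\begin{proof}
For $m\in\Z$, let $P(m)=\chi(mE)-\chi(\OO_Y)$. By Theorem \ref{t_RR},
\begin{equation}\label{e_P}
P(m)=\frac{m(m-d)(2m-d)E^3+mE\cdot c_2(Y)}{12}+\sum_yc_y(mE).
\end{equation}
If $m\le d$, then $mE-K_Y$ is $f$-nef. The sheaf $f_*\OO_Y(mE)$ is $\OO_X$ for $m\ge0$, and it is the ideal of $x$ for $m=-1$. So \eqref{e_KV} gives
\begin{equation}\label{e_values}
P(-1)=-1,\qquad P(m)=0\quad\text{for }0\le m\le d.
\end{equation}

Even when $d<1$, we have $P(1)\ge0$. Indeed, Serre duality \cite[Corollary 5.27]{KM98} gives $P(1)=\chi(K_Y)-\chi(K_Y-E)$. By \eqref{e_KV}, this is the length of the sheaf $f_*\OO_Y(K_Y)/f_*\OO_Y(K_Y-E)$, which is supported at $x$. Using \eqref{e_P} and \eqref{e_even}, we obtain
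$$-1\le P(1)+P(-1)\le-\tfrac12\,dE^3,$$
which is the first inequality.

For the second, let $\sigma=\sigma(Y)$ and write
$$(1-t)^4\prod_y(1+t+\dots+t^{r_y-1})=\sum_{j=0}^{\sigma+4}q_jt^j,$$
so that $q_0=1$. Let $t$ act on functions on $\Z$ by the shift $m\mapsto m+1$. Then $(1-t)^4$ annihilates the cubic polynomial in \eqref{e_P}, and $1-t^{r_y}$ annihilates the periodic function $c_y(mE)$. Each of these operators divides the one displayed, which therefore annihilates $P$. Evaluating at $m=-1$, we find
$$P(-1)+q_1P(0)+\dots+q_{\sigma+4}P(\sigma+3)=0.$$
By \eqref{e_values}, this is impossible if $d\ge\sigma+3$.
\end{proof}

\begin{example}\label{e_weighted}
Let $f\colon Y\to X=\PP^3$ be the toric weighted blow-up of a point with weights $(1,1,m)$, where $m\ge2$. The only singular point of $Y$ is of type $\frac1m(1,1,-1)$. So $Y$ is terminal and $\Q$-factorial, with $b_2(Y)=2$ and $\sigma(Y)=m-1$. Here $d=m+1$ and $E^3=1/m$, whence
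$$K_Y^3-K_X^3=\frac{(m+1)^3}m>m^2.$$
For $m\ge64$ this exceeds $2^{10}b_2(Y)^2$, and no function of $b_2(Y)$ alone can bound it. The example also shows that the quadratic growth in $\sigma(Y)$ in Theorem \ref{t_main}(1) is optimal.
\end{example}

\subsection{Proof of Theorem \ref{t_main}}

\begin{proof}[Proof of Theorem \ref{t_main}]
Assume first that $f(E)$ is a point. Then $E^3>0$, because $-E|_E$ is ample, and Proposition \ref{p_point} yields
$$0<K_Y^3-K_X^3=d^3E^3\le2d^2<2(\sigma(Y)+3)^2.$$
If $f$ is a step of an MMP for $X_0$, then $\sigma(Y)\le b_2(X_0)-2$ by Lemma \ref{l_sigma}, since $\rho(Y)\ge2$. This proves (1).

By Lemma \ref{l_H2}, $H=f^*H^2(X,\C)$ is a hyperplane of $V=H^2(Y,\C)$, and $f^*$ identifies $F_X$ with the restriction of $F_Y$ to the lattice $H\cap\bar H^2(Y,\Z)$. Let $e=[E]\in V$. The classes in $H$ restrict to zero on $E$, so $eH=0$, while $e^2\ne0$ because $E^3>0$. By Lemma \ref{l_rank1}, $H$ is one of at most $b_2(Y)$ hyperplanes determined by $F_Y$. This proves (3) in the case of a point.

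\medskip

Assume now that $f(E)$ is a curve $\Gamma$ of genus $g$. By \eqref{e_blowup1}, the class $[E]$ and the lattice $M=f^*\bar H^2(X,\Z)$ form a splitting of $F_Y$, and $F_X$ is identified with $F_Y|_M$. Thus Theorem \ref{t_finite} gives (3) and the finiteness of $S_Y$. Moreover, $|E^3|\le S_Y$ by \S\ref{s_triples}. From \eqref{e_blowup2} we get
$$|K_Y^3-K_X^3|=|E^3-3K_X\cdot\Gamma|=|-2E^3+6-6g|\le2S_Y+6(g+1).$$

It remains to bound $g$. The smooth locus $Y^\circ$ of $Y$ contains $E$. Consider the maps
$$H^1(E,\Q)\to H^3_c(Y^\circ,\Q)\to H^3(Y^\circ,\Q)\to H^3(E,\Q),$$
the first being the Gysin map and the last the restriction. Their composition is the cup product with $E|_E$. It is injective, since $E$ is a $\PP^1$-bundle over $\Gamma$ and $E|_E$ has degree $-1$ on the fibres. The middle map factors through $H^3(Y,\Q)$, and also through $IH^3(Y,\Q)$. Hence both spaces have dimension at least $b_1(E)=2g$, and (2) follows.
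\end{proof}

\end{document}
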